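\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{re}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\evac}{evac}
\DeclareMathOperator{\supp}{supp}

\title{Keys in the Robinson--Schensted--Knuth correspondence\\
and non-symmetric Cauchy kernels for rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly what the keys of the two Robinson--Schensted--Knuth
tableaux of a matrix say about its support. The right keys give, by a closed
formula, the size of the largest antichain of the support in every rectangle
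at one corner of the matrix, and the left keys do the same at the opposite
corner. Conversely, any two supports with the same antichain numbers carry
matrices with identical keys. The known restrictions of the correspondence to
staircases, Ferrers shapes and skew Ferrers shapes describe only the vanishing
of these numbers. The formula yields a bijective expansion, in Demazure atoms
and Demazure characters, of the Hilbert series of every matrix Schubert
variety. Finally, we show that every integer occurs as a coefficient when the
Cauchy kernels of Ferrers shapes are expanded in products of two Demazure
characters. This disproves a conjecture of Khoroshkin and Makedonskyi.
\end{abstract}

\noindent{\bf Keywords:} Robinson--Schensted--Knuth correspondence, left and
right keys, Demazure crystal, Demazure character, Demazure atom, matrix
Schubert variety, non-symmetric Cauchy kernel.

\noindent MSC[2020] Primary 05E05. Secondary 05E10, 14M15, 17B37.

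\section{Introduction and statement of results}

This paper answers the following question: which properties of the support of
a non-negative integer matrix can be read from the keys of its
Robinson--Schensted--Knuth (RSK) tableaux? The main theorem of Azenhas and
Emami \cite{AE} shows that containment in a staircase, or in a truncated
staircase, is such a property. Taking their theorem as our starting point, we
find all of them, and we derive the corresponding Cauchy identities.

\subsection{Restrictions of RSK to shapes}

Let $(P,Q)$ be the RSK pair of a matrix $M$, and let $K_+$ and $K_-$ denote
the right and left keys of Lascoux and Sch\"utzenberger \cite{LS}. An
$n\times n$ matrix is supported on the staircase $i+j\le n+1$ exactly when
$K_+(Q)$ is bounded by the evacuation of $K_+(P)$. This goes back to Lascoux
\cite{Las}. It is proved in \cite{AE}, together with the truncated case, by
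means of Mason's analogue of RSK \cite{Mas1,Mas2}. Other proofs and further
shapes are found in \cite{CK,AGL,LP}. The most general result we know of is
that of Pena \cite{Pena}, who describes the RSK image of the matrices
supported on any Ferrers shape by right keys, and on any skew Ferrers shape by
right and left keys.

\subsection{Non-symmetric Cauchy kernels}

The generating function of the matrices supported on a Ferrers shape $Y$ is
the kernel
\[
\Omega_Y=\prod_{(i,j)\in Y}(1-x_iy_j)^{-1}.
\]
For a staircase it equals
$\sum_\mu\widehat\kappa_\mu(x)\kappa_{\omega\mu}(y)$, where $\widehat\kappa$
is a Demazure atom, $\kappa$ is a Demazure character, and $\omega\mu$ is the
reverse of $\mu$ \cite{Las,FL}. Expansions of the same kind were given for
truncated staircases in \cite{AE}, and for all Ferrers shapes by Feigin,
Khoroshkin and Makedonskyi \cite{FKM}, with a bijective proof in \cite{Pena}.
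Khoroshkin and Makedonskyi \cite{KhM} also expanded $\Omega_Y$ in the products
$\kappa_\alpha(x)\kappa_\beta(y)$. They identified the coefficients as values
of a M\"obius function, and conjectured that these values always lie in
$\{0,\pm1\}$.

\subsection{Our results}

Order the cells of $[m]\times[n]$ componentwise. For a set $S$ of cells, let
$d^+_S(i,j)$ be the largest size of an antichain in $S\cap([i,m]\times[j,n])$,
and let $d^-_S(i,j)$ be the largest size of an antichain in
$S\cap([1,i]\times[1,j])$. We call these numbers the \emph{corner ranks} of
$S$, and write $d^\pm_M$ when $S$ is the support of $M$. Confining $M$ to a
Ferrers shape, or to a skew Ferrers shape, means asking that certain corner
ranks be zero.

Theorem~\ref{main} computes every corner rank from the keys. If $A_c$ and
$B_c$ are the $c$-th columns of $K_+(Q)$ and $K_+(P)$, taken to be empty for
large $c$, then
\begin{equation}\label{intro}
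d^+_M(i,j)=\max_{c\ge1}\bigl(|A_c\cap[i,m]|+|B_c\cap[j,n]|-|A_c|\bigr),
\end{equation}
and the left keys give $d^-_M$ in the same way. Theorem~\ref{converse} shows
that nothing more can be obtained: a property of the support is determined by
the keys if and only if it is determined by the corner ranks.

Theorem~\ref{cauchy} describes the RSK image of the matrices with
$d^+_M\le r$, for a class of bounds $r$ which covers the rank function of
every partial permutation matrix and every Ferrers shape. It gives
\[
\sum_{M:\ d^+_M\le r}\ \prod_{i,j}(x_iy_j)^{M_{ij}}
=\sum_{\mu\text{ admissible}}\widehat\kappa_\mu(x)\,\kappa_{\varphi(\mu)}(y),
\]
where admissibility and $\varphi(\mu)$ are decided by an explicit sorting
procedure. For a partial permutation, the left side is the multigraded Hilbert
series of its matrix Schubert variety, by a theorem of Knutson and Miller
\cite{KM}.

Theorem~\ref{coeff} shows that every integer is the coefficient of some
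$\kappa_\alpha(x)\kappa_\beta(y)$ in some $\Omega_Y$. So the conjecture of
\cite{KhM} is false. It fails for the staircase of size $20$ with three cells
added.

The paper has six sections. Sections~\ref{sec:keys} and~\ref{sec:rsk} recall
keys, Demazure crystals and RSK, and describe the effect of crystal operators
on keys and on corner ranks. Section~\ref{sec:main} proves \eqref{intro} and
its converse. Sections~\ref{sec:cauchy} and~\ref{sec:coeff} treat the two
kinds of expansion.

\section{Weak compositions, keys and Demazure crystals}\label{sec:keys}

\subsection{Key tableaux and Bruhat order}

Let $\N=\{0,1,\dots\}$, $[i,m]=\{i,\dots,m\}$ and $[m]=[1,m]$. Tableaux are
semistandard, and tableaux of the same shape are compared entrywise. For
$\mu\in\N^m$ and $c\ge1$ put
\[
\mu[c]=\{i\in[m]:\mu_i\ge c\}.
\]
The tableau $\key(\mu)$ has columns $\mu[1]\supseteq\mu[2]\supseteq\cdots$.
Its content is $\mu$, and its shape is the decreasing rearrangement of $\mu$.
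The group $\Sym_m$, with simple transpositions $s_k$ and length function
$\ell$, acts by $(w\mu)_{w(k)}=\mu_k$. On each orbit, the Bruhat order is
given by
\begin{equation}\label{bruhat}
\nu\le\mu\iff\key(\nu)\le\key(\mu)\iff
|\nu[c]\cap[i,m]|\le|\mu[c]\cap[i,m]|\ \text{ for all }c,i.
\end{equation}
The reversal $\mu\mapsto\omega\mu$ reverses this order.

The left and right keys of a tableau $T$ are key tableaux of the same shape as
$T$, with $K_-(T)\le T\le K_+(T)$. They are defined by jeu de taquin, so they
commute with strictly increasing relabellings of the letters; see \cite{LS}
and \cite[Appendix~A.5]{Ful}. Sch\"utzenberger's evacuation satisfies
\begin{equation}\label{evac}
\evac\key(\mu)=\key(\omega\mu),\qquad K_+(\evac T)=\evac K_-(T);
\end{equation}
see, for instance, \cite{AGL,AGHT}.

\subsection{Demazure crystals, characters and atoms}

Let $e_k,f_k$, $1\le k<m$, be the crystal operators on tableaux with entries
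in $[m]$. The Demazure crystal $\B_\mu$ is the set of tableaux $T$ with
$K_+(T)\le\key(\mu)$. We use two of its properties \cite{LS,Kas}. If
$\mu_k\le\mu_{k+1}$, then $\B_\mu$ is a union of $k$-strings. If
$\mu_k<\mu_{k+1}$, then
\begin{equation}\label{dem}
\B_\mu=\{f_k^tT:\ T\in\B_{s_k\mu},\ e_kT=0,\ t\ge0\}\setminus\{0\}.
\end{equation}
The Demazure character and the Demazure atom are
\begin{equation}\label{chars}
\kappa_\mu(x)=\sum_{K_+(T)\le\key(\mu)}x^T,\qquad
\widehat\kappa_\mu(x)=\sum_{K_+(T)=\key(\mu)}x^T.
\end{equation}
Each family is a basis of $\mathbb{Z}[x_1,\dots,x_m]$ \cite{LS,RS}.

\begin{lem}\label{keylemma}
Let $K_+(T)=\key(\mu)$.

$(a)$ If $e_kT=0$, then $\mu_k\ge\mu_{k+1}$.

$(b)$ If $e_kT\ne0$ and $K_+(e_kT)=\key(\nu)$, then
$|\nu[c]\cap[i,m]|=|\mu[c]\cap[i,m]|$ for all $c$ and all $i\le k$.
\end{lem}

\begin{proof}
$(a)$ If $\mu_k<\mu_{k+1}$, then \eqref{dem} puts $T$ in $\B_{s_k\mu}$. This
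gives $\mu\le s_k\mu$, which is false.

$(b)$ Choose $\bar\mu\in\{\mu,s_k\mu\}$ with $\bar\mu_k\le\bar\mu_{k+1}$. Then
$\B_{\bar\mu}$ contains $T$ and is a union of $k$-strings, so
$\nu\le\bar\mu$. For $i\le k$, the interval $[i,m]$ is stable under $s_k$, and
hence
\[
|\nu[c]\cap[i,m]|\le|\bar\mu[c]\cap[i,m]|=|\mu[c]\cap[i,m]|.
\]
Exchanging the roles of $T$ and $e_kT$ gives the opposite inequality.
\end{proof}

\section{RSK, crystal operators and corner ranks}\label{sec:rsk}

\subsection{Definitions and properties}

A matrix $M\in\N^{m\times n}$ is identified with the lexicographic biword
having $M_{ij}$ biletters $\binom ij$. Its support is
$\supp M=\{(i,j):M_{ij}>0\}$. RSK sends $M$ bijectively to a pair $(P,Q)$ of
tableaux of a common shape $\lambda$. The entries of $P$ are the column
indices $j$, and those of $Q$ are the row indices $i$. The following facts are
classical \cite{Ful,Gre}.
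\begin{enumerate}
\item[(R1)] The transpose of $M$ corresponds to $(Q,P)$. The rotation
$M^\circ$ of $M$ by $180$ degrees corresponds to $(\evac P,\evac Q)$.
\item[(R2)] The entries $\le i$ of $Q$ form the recording tableau of the first
$i$ rows of $M$. Inserting zero rows or columns in $M$ only relabels $Q$ or
$P$.
\item[(R3)] The sum $\lambda_1+\dots+\lambda_c$ is the largest sum of entries
of $M$ over a union of $c$ chains of cells. The number of rows of the
insertion tableau of a word is the length of its longest strictly decreasing
subword.
\end{enumerate}

We shall use the staircase theorem in the following form.

\begin{thm}[{\sc Lascoux \cite{Las}; Azenhas, Emami
\cite[Section~4]{AE}}]\label{stair}
An $N\times N$ matrix with RSK pair $(P,Q)$ is supported on
$\{(i,j):i+j\le N+1\}$ if and only if $K_+(Q)\le\evac K_+(P)$.
\end{thm}

\subsection{Crystal operators on matrices}

Let $u(M)$ be the word of row indices obtained by reading the columns
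$1,\dots,n$ of $M$ in turn, column $j$ contributing
$1^{M_{1j}}\cdots m^{M_{mj}}$. By (R1), its insertion tableau is $Q$. In a
word, regard each letter $k+1$ as an opening bracket and each letter $k$ as a
closing bracket. The operator $e_k$ changes the leftmost unmatched $k+1$ into
$k$, and gives $0$ if there is none. It commutes with insertion. If
$e_ku(M)\ne0$, then $e_ku(M)=u(e_kM)$ for a unique matrix $e_kM$, and
\begin{equation}\label{bicrystal}
\mathrm{RSK}(e_kM)=(P,e_kQ);
\end{equation}
see \cite{Las,DK,vL}. Otherwise $e_kQ=0$, and we say that $e_k$ kills $M$.

We set $d^+_M(i,j)=0$ for $i>m$. Part $(a)$ of the next lemma is, in essence,
the observation behind the crystal structure that Price, Stelzer and Yong
\cite{PSY} put on the standard monomials of a matrix Schubert variety.

\begin{lem}\label{ranklemma}
Fix $(i,j)\in[m]\times[n]$.

$(a)$ If $i\le k<m$ and $e_k$ does not kill $M$, then
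$d^+_{e_kM}(i,j)=d^+_M(i,j)$.

$(b)$ If all the $e_k$ with $i\le k<m$ kill $M$, then for every $r\ge0$,
\[
d^+_M(i,j)\le r\iff d^+_M(i+r,j)=0.
\]
\end{lem}

\begin{proof}
The columns $j,\dots,n$ contribute a suffix of $u(M)$. Let $v$ be the subword
of this suffix formed by the letters $\ge i$. Strictly decreasing subwords of
$v$ correspond to antichains of $\supp M$ in $[i,m]\times[j,n]$. By (R3), the
insertion tableau of $v$ therefore has $d:=d^+_M(i,j)$ rows.

Whether a letter $k+1$ is matched depends only on the letters $k,k+1$ to its
right. So, for $k\ge i$, a letter $k+1$ of $v$ is unmatched in $v$ exactly when
it is unmatched in $u(M)$. It follows that applying $e_k$ to $M$ either leaves
$v$ unchanged or replaces it by $e_kv$. Neither changes the shape of its
insertion tableau, which proves $(a)$.

In $(b)$, the same observation shows that $e_kv=0$ for all $i\le k<m$. The
insertion tableau of $v$ is then of highest weight on the alphabet $[i,m]$, so
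its $t$-th row is filled with the letter $i+t-1$. Thus the letters occurring
in $v$ are exactly $i,\dots,i+d-1$, and $d\le r$ if and only if $v$ has no
letter $\ge i+r$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{The keys determine the corner ranks}

We first decide when a corner rank is zero. The next lemma is equivalent to
Pena's characterisation for Ferrers shapes \cite{Pena}. We deduce it from
Theorem~\ref{stair} by inserting zero rows and columns.

\begin{lem}\label{zero}
Let $M$ have RSK pair $(P,Q)$, with $K_+(Q)=\key(\mu)$ and
$K_+(P)=\key(\nu)$. For $i\ge1$ and $j\in[n]$, one has $d^+_M(i,j)=0$ if and
only if
\[
|\mu[c]\cap[i,m]|+|\nu[c]\cap[j,n]|\le|\mu[c]|\quad\text{for all }c.
\]
\end{lem}

\begin{proof}
Both conditions hold if $i>m$, so let $i\le m$. Put $L=m+n$ and $N=2L-1$.
Define increasing maps $f:[m]\to[N]$ and $g:[n]\to[N]$ by
\[
f(a)=\begin{cases}a,&a<i,\\a+L,&a\ge i,\end{cases}\qquad
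g(b)=\begin{cases}b,&b<j,\\b+L,&b\ge j.\end{cases}
\]
Then $f(a)+g(b)>N+1$ exactly when $a\ge i$ and $b\ge j$. Form the $N\times N$
matrix with entry $M_{ab}$ at $(f(a),g(b))$ and zeros elsewhere. It is
supported on the staircase exactly when $d^+_M(i,j)=0$. Its right keys are
those of $M$, relabelled by $f$ and $g$.

Write $\mu[c]=\{a_1<\dots<a_h\}$ and $\nu[c]=\{b_1<\dots<b_h\}$. By
\eqref{evac}, the inequality of Theorem~\ref{stair} in column $c$ reads
$f(a_t)\le N+1-g(b_{h+1-t})$ for all $t\in[h]$. It says that no $t$ has both
$a_t\ge i$ and $b_{h+1-t}\ge j$. The first condition defines a final segment
of $[h]$ of length $|\mu[c]\cap[i,m]|$. The second defines an initial segment
of length $|\nu[c]\cap[j,n]|$. The two segments are disjoint exactly when
their lengths add up to at most $h$.
\end{proof}

\begin{thm}\label{main}
Let $M\in\N^{m\times n}$ have RSK pair $(P,Q)$, and write
\[
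K_+(Q)=\key(\mu),\quad K_+(P)=\key(\nu),\quad
K_-(Q)=\key(\mu'),\quad K_-(P)=\key(\nu').
\]
Then, for all $(i,j)\in[m]\times[n]$,
\begin{align}
d^+_M(i,j)&=\max_{c\ge1}\bigl(|\mu[c]\cap[i,m]|+|\nu[c]\cap[j,n]|
-|\mu[c]|\bigr),\label{plus}\\
d^-_M(i,j)&=\max_{c\ge1}\bigl(|\mu'[c]\cap[1,i]|+|\nu'[c]\cap[1,j]|
-|\mu'[c]|\bigr).\label{minus}
\end{align}
The terms with $c$ large are zero and are included in the maxima.
\end{thm}

\begin{proof}
Fix $(i,j)$, and put $a_c=|\mu[c]\cap[i,m]|$, $b_c=|\nu[c]\cap[j,n]|$ and
$h_c=|\mu[c]|=|\nu[c]|$. Suppose that some $e_k$ with $k\ge i$ does not kill
$M$, and replace $M$ by $e_kM$. The left side of \eqref{plus} is unchanged, by
Lemma~\ref{ranklemma}$(a)$. The numbers $a_c,b_c,h_c$ are unchanged, by
\eqref{bicrystal} and Lemma~\ref{keylemma}$(b)$. Each such step lowers the sum
of the letters of $u(M)$. We may therefore assume that all the $e_k$ with
$i\le k<m$ kill $M$.

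Lemma~\ref{keylemma}$(a)$ now gives $\mu_i\ge\dots\ge\mu_m$. Hence
$\mu[c]\cap[i,m]=[i,i+a_c-1]$, and $|\mu[c]\cap[i+r,m]|=\max(a_c-r,0)$ for all
$r\ge0$. By Lemma~\ref{ranklemma}$(b)$ and Lemma~\ref{zero},
\begin{align*}
d^+_M(i,j)\le r&\iff d^+_M(i+r,j)=0\\
&\iff\max(a_c-r,0)+b_c\le h_c\ \text{ for all }c\\
&\iff a_c+b_c-h_c\le r\ \text{ for all }c,
\end{align*}
where the last step uses $b_c\le h_c$. Both sides of \eqref{plus} are
non-negative integers, so they are equal. Applying \eqref{plus} to $M^\circ$,
and using (R1) and \eqref{evac}, gives \eqref{minus}.
\end{proof}

\begin{re}
1. The compositions $\nu$ and $\mu$ are the shapes of the two semi-skyline
augmented fillings that Mason's correspondence assigns to $M$
\cite{Mas1,Mas2}. So \eqref{plus} can also be read in the setting of
\cite{AE}.

2. For $i=j=1$, \eqref{plus} is Schensted's theorem on decreasing subwords.
For $i=1$, it is the description of the first column of $K_+(P)$ by
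decreasing subwords given in \cite{LP}.

3. Two known results suggest the form of \eqref{plus}. Brion and Polo
\cite{BP} showed that a large Schubert variety meets the closed orbit of the
wonderful compactification in a union of products of Schubert varieties. Also,
the Demazure product of permutations is a min-plus product of rank functions
\cite{Pfl}. Neither result is used in the proof.
\end{re}

\begin{ex}
Let
\[
M=\begin{pmatrix}1&0&1\\0&1&0\\1&1&0\end{pmatrix},\qquad\text{so that}\qquad
\bigl(d^+_M(i,j)\bigr)=\begin{pmatrix}3&2&1\\2&1&0\\1&1&0\end{pmatrix}.
\]
The rows of $P$ are $112,2,3$, and those of $Q$ are $113,2,3$. Thus
$\nu=(1,3,1)$ and $\mu=(1,1,3)$. In \eqref{plus}, the term $c=1$ is $5-i-j$.
The terms $c=2,3$ are $1$ if $j\le2$, and $0$ if $j=3$. Their maximum is the
matrix displayed. The entry at $(3,2)$ is not detected by the first columns of
the keys.
\end{ex}

\subsection{The keys determine nothing else about the support}

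We now put weights on an arbitrary set $S\subseteq[m]\times[n]$ in such a way
that the keys depend only on the corner ranks of $S$.

Write $(i,j)\prec(i',j')$ if $i<i'$ and $j>j'$. The antichains are then the
sequences $p_1\prec\dots\prec p_c$. Let $r$ be the largest size of an
antichain in $S$. For $c\in[r]$, the \emph{layer} $C_c$ consists of the cells
$p\in S$ for which the longest sequence $p_1\prec\dots\prec p$ in $S$ has $c$
terms. The $k$-th term of such a longest sequence lies in $C_k$. Each layer is
a non-empty chain.

Put $\lambda_c=(2mn)^{r+1-c}$ for $c\in[r]$, and $\lambda_{r+1}=0$. Call a
matrix with support $S$ \emph{layered} if, for each $c\in[r]$, its entries on
$C_c$ have sum $\lambda_c$ and are all at least $\lambda_c/(mn)$. Layered
matrices exist, since $|C_c|\le mn$. As $\lambda_c/(mn)=2(2mn)^{r-c}$, in a
layered matrix
\begin{equation}\label{heavy}
\text{every entry on $C_c$ is greater than }\lambda_{c+1}+\dots+\lambda_r.
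\end{equation}

\begin{prop}\label{layered}
Let $M$ be a layered matrix with support $S$ and RSK pair $(P,Q)$. Then
$K_-(P)$ and $K_-(Q)$ depend only on $d^-_S$, and $K_+(P)$ and $K_+(Q)$ depend
only on $d^+_S$.
\end{prop}

\begin{proof}
We may assume $S\ne\emptyset$. The left keys are found in three claims.

\smallskip
\noindent{\em Claim $1$. The shape of $P$ and $Q$ is
$(\lambda_1,\dots,\lambda_r)$.}

Let $U$ be a union of $c\le r$ chains in $S$. If $U$ misses a cell of
$C_1\cup\dots\cup C_c$, then by \eqref{heavy} its weight is less than
$\lambda_1+\dots+\lambda_c$. If $U$ contains $C_1\cup\dots\cup C_c$, then it
contains no other cell $p$. Indeed, such a $p$ would form an antichain of size
$c+1$ with suitable cells of $C_1,\dots,C_c$. The largest weight is thus
$\lambda_1+\dots+\lambda_c$, and (R3) proves the claim.

\smallskip
In particular, columns of every length $c\in[r]$ occur. Let $A^{(c)}$ and
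$B^{(c)}$ be the columns of \emph{length} $c$ in $K_-(Q)$ and $K_-(P)$, with
$A^{(0)}=B^{(0)}=\emptyset$. These sets increase with $c$. Write
$A^{(r)}=\{i_1<\dots<i_r\}$. By \eqref{minus},
\begin{equation}\label{rows}
d^-_S(i,n)=|A^{(r)}\cap[1,i]|,
\end{equation}
so $d^-_S$ determines $r$ and $i_1,\dots,i_r$.

\smallskip
\noindent{\em Claim $2$. For all $c\in[r]$, $A^{(c)}=\{i_1,\dots,i_c\}$.}

By \eqref{rows}, the first $i_c$ rows contain an antichain of $S$ of size $c$.
Its last cell lies in a layer $C_k$ with $k\ge c$. A longest sequence ending
at that cell begins with cells $p_1\prec\dots\prec p_c$ in $C_1,\dots,C_c$,
all in the first $i_c$ rows. By \eqref{heavy}, each of them carries an entry
greater than $\lambda_{c+1}$.

Let $\eta$ be the RSK shape of the first $i_c$ rows of $M$. A heaviest union
of $c-1$ chains in these rows misses one of $p_1,\dots,p_c$, and this cell can
be added as a further chain. So $\eta_c>\lambda_{c+1}$, by (R3). Column number
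$\lambda_{c+1}+1$ of $Q$ has length $c$, and by (R2) all its entries are
therefore at most $i_c$. Since $K_-(Q)\le Q$, we get
$A^{(c)}\subseteq A^{(r)}\cap[1,i_c]=\{i_1,\dots,i_c\}$. The sizes agree, and
the claim follows.

\smallskip
\noindent{\em Claim $3$. If $c=d^-_S(i,n)$, then
$d^-_S(i,j)=|B^{(c)}\cap[1,j]|$ for all $j$.}

By \eqref{minus} and Claim~2,
\[
d^-_S(i,j)=\max_{0\le k\le r}\bigl(\min(k,c)+|B^{(k)}\cap[1,j]|-k\bigr).
\]
The expression in brackets is weakly increasing for $k\le c$ and weakly
decreasing for $k\ge c$. So the maximum is attained at $k=c$, as claimed.

\smallskip
Taking $i=i_c$ in Claim~3 recovers $B^{(c)}$. Hence $d^-_S$ determines the
shape and all the columns of both left keys.

For the right keys, apply the reflection $(i,j)\mapsto(n+1-j,m+1-i)$. It
preserves $\prec$, so it takes $M$ to a layered $n\times m$ matrix $M^\tau$.
It turns $d^+_M$ into $d^-_{M^\tau}$. By (R1), the RSK pair of $M^\tau$ is
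$(\evac Q,\evac P)$, and by \eqref{evac} its left keys are $\evac K_+(Q)$ and
$\evac K_+(P)$. The first part, applied to $M^\tau$, completes the proof.
\end{proof}

\begin{thm}\label{converse}
Let $S,S'\subseteq[m]\times[n]$. There are matrices with supports exactly $S$
and $S'$ whose RSK pairs $(P,Q)$ and $(P',Q')$ satisfy
\[
K_+(P)=K_+(P'),\qquad K_+(Q)=K_+(Q')
\]
if and only if $d^+_S=d^+_{S'}$. The same holds with $K_-$ and $d^-$. All four
keys can be made to agree simultaneously if and only if $d^+_S=d^+_{S'}$ and
$d^-_S=d^-_{S'}$.

Consequently, a property of $\supp M$ is determined by the right keys, by the
left keys, or by all four keys, if and only if it is determined by $d^+_M$, by
$d^-_M$, or by the pair $(d^+_M,d^-_M)$, respectively.
\end{thm}

\begin{proof}
Equal keys force equal corner ranks, by Theorem~\ref{main}. For the converse,
take layered matrices on $S$ and $S'$ and apply Proposition~\ref{layered}.
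\end{proof}

\begin{re}\label{rooks}
Let $j_c$ be the element of $B^{(c)}\setminus B^{(c-1)}$ in the proof of
Proposition~\ref{layered}. Claim~3 says that $d^-_S(i,j)$ counts the cells
$(i_c,j_c)$ in $[1,i]\times[1,j]$. These cells form a partial permutation
matrix. Every partial permutation matrix arises from some support: form two
key tableaux with the corresponding columns $A^{(c)}$ and $B^{(c)}$, apply
inverse RSK, and repeat the computation of Claim~3. Thus the classes of
supports that the left keys distinguish are indexed by the $m\times n$ partial
permutation matrices. By rotation, the same is true of the right keys.
\end{re}

In particular, the shapes treated in \cite{Pena} are the only ones for which a
description by keys exists.

\begin{cor}
For $D\subseteq[m]\times[n]$, the condition $\supp M\subseteq D$ is determined
by the four keys if and only if $D$ is a skew Ferrers shape.
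\end{cor}

\begin{proof}
The skew Ferrers shapes are the intersections of a lower set with an upper
set, that is, the order-convex sets. Containment in a lower set means that
$d^+_M$ vanishes outside it, and containment in an upper set means that
$d^-_M$ does. If $D$ is not convex, take $p<q<p'$ with $p,p'\in D$ and
$q\notin D$. The supports $\{p,p'\}$ and $\{p,q,p'\}$ have the same corner
ranks, and only the first lies in $D$.
\end{proof}

\section{Expansions of Cauchy kernels under rank conditions}\label{sec:cauchy}

\subsection{Rank conditions}

For $\rho=(\rho_1,\dots,\rho_n)\in\{0,\dots,m\}^n$, put
\[
r_\rho(i,j)=|\{k\in[j,n]:\rho_k\ge i\}|,\qquad
\M_\rho=\{M\in\N^{m\times n}:d^+_M\le r_\rho\}.
\]
Two cases are of special interest.

Suppose first that $\rho$ is weakly decreasing. Then $\M_\rho$ consists of the
matrices supported on the Ferrers shape $Y=\{(i,j):i\le\rho_j\}$. Indeed,
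$r_\rho$ vanishes outside $Y$, while an antichain of $Y$ in $[i,m]\times[j,n]$
uses distinct columns $k\ge j$ with $\rho_k\ge i$.

Suppose next that the non-zero $\rho_j$ are distinct, so that the cells
$(\rho_j,j)$ with $\rho_j>0$ form a partial permutation matrix. The complex
matrices $(z_{ij})$ whose submatrix on $[i,m]\times[j,n]$ has rank at most
$r_\rho(i,j)$, for all $i,j$, form a matrix Schubert variety, rotated by $180$
degrees from the usual convention. The minors expressing these conditions are
a Gr\"obner basis of its ideal, with their antidiagonals as initial terms
\cite{KM}. So the monomials $\prod z_{ij}^{M_{ij}}$ with $M\in\M_\rho$ are a
basis of its coordinate ring. The generating function of $\M_\rho$ is then the
Hilbert series of that ring, with $z_{ij}$ of weight $x_iy_j$.

\subsection{Our expansions}

\noindent{\bf Procedure. The map $\varphi_\rho$.} Let $\mu\in\N^m$, and set
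$\gamma:=\mu$. For $j=n,n-1,\dots,1$, carry out step $j$ as follows.

1. Set $z:=0$.

2. For $i=\rho_j,\rho_j-1,\dots,1$, exchange the values of $\gamma_i$ and $z$
if $\gamma_i>z$.

3. Set $\alpha_j:=z$.

\noindent Put $\varphi_\rho(\mu)=(\alpha_1,\dots,\alpha_n)$. Call $\mu$
\emph{$\rho$-admissible} if $\gamma=0$ at the end.

\begin{lem}\label{greedy}
Let $\alpha=\varphi_\rho(\mu)$. For all $c\ge1$ and $j\in[n]$,
\[
|\alpha[c]\cap[j,n]|=\min_{1\le i\le m+1}
\bigl(r_\rho(i,j)+|\mu[c]\cap[1,i-1]|\bigr).
\]
Moreover $|\alpha[c]|\le|\mu[c]|$, with equality for all $c$ if and only if
$\mu$ is $\rho$-admissible.
\end{lem}

\begin{proof}
Each comparison replaces $(\gamma_i,z)$ by
$(\min(\gamma_i,z),\max(\gamma_i,z))$. So we may follow the procedure while
recording only which numbers are at least $c$. Step $k$ then deletes from
$\gamma[c]$ its largest element not exceeding $\rho_k$, if there is one, and
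$k\in\alpha[c]$ exactly when a deletion occurs. This proves the last
assertion. It also shows that $|\alpha[c]\cap[j,n]|$ is the number of
deletions in steps $n,\dots,j$.

For any $i$, a deleted element is either less than $i$, or is deleted at a
step $k$ with $\rho_k\ge i$. This gives the inequality $\le$. Now let $i$ be
the least element of $\mu[c]$ that survives steps $n,\dots,j$, with $i=m+1$ if
none does. All elements of $\mu[c]\cap[1,i-1]$ have been deleted. At each step
$k\ge j$ with $\rho_k\ge i$, the element $i$ was available, so an element
greater than $i$ was deleted. Hence equality holds for this $i$.
\end{proof}

\begin{thm}\label{cauchy}
Let $\rho\in\{0,\dots,m\}^n$. RSK restricts to a bijection from $\M_\rho$ onto
the set of pairs $(P,Q)$ such that $K_+(Q)=\key(\mu)$ for a $\rho$-admissible
$\mu$, and $K_+(P)\le\key(\varphi_\rho(\mu))$. Hence
\begin{equation}\label{expansion}
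\sum_{M\in\M_\rho}\prod_{i,j}(x_iy_j)^{M_{ij}}
=\sum_{\substack{\mu\in\N^m\\ \rho\text{-admissible}}}
\widehat\kappa_\mu(x)\,\kappa_{\varphi_\rho(\mu)}(y).
\end{equation}
\end{thm}

\begin{proof}
Let $K_+(Q)=\key(\mu)$, $K_+(P)=\key(\nu)$ and $\alpha=\varphi_\rho(\mu)$. By
\eqref{plus}, $M\in\M_\rho$ if and only if
\[
|\nu[c]\cap[j,n]|\le r_\rho(i,j)+|\mu[c]\cap[1,i-1]|
\]
for all $c\ge1$, $i\in[m]$ and $j\in[n]$. For $i=m+1$ this inequality always
holds. By Lemma~\ref{greedy}, the condition is therefore
\[
|\nu[c]\cap[j,n]|\le|\alpha[c]\cap[j,n]|\quad\text{for all }c,j.
\]
Since $|\nu[c]|=|\mu[c]|$, the inequalities with $j=1$ say that $\mu$ is
$\rho$-admissible. In that case $\alpha$ is a rearrangement of $\nu$, and by
\eqref{bruhat} the remaining inequalities say that $\nu\le\alpha$. Summing
weights and using \eqref{chars} gives \eqref{expansion}.
\end{proof}

\begin{re}
1. For weakly decreasing $\rho$, \eqref{expansion} is the expansion of
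$\Omega_Y$ in \cite{FKM,Pena}, which includes the truncated staircases of
\cite{AE}. The procedure above extends the half-bubble-sort of \cite{FKM} and
the parking procedure of \cite{Pena}.

2. Rank conditions may be imposed at both corners. With the notation of
Theorem~\ref{main}, (R1) and \eqref{evac} show that $M^\circ\in\M_\sigma$ if
and only if $\omega\mu'$ is $\sigma$-admissible and
$\nu'\ge\omega\varphi_\sigma(\omega\mu')$. Combining this with
Theorem~\ref{cauchy} describes the RSK image of
$\{M\in\M_\rho:M^\circ\in\M_\sigma\}$. Skew Ferrers shapes are the case in
which $\rho$ and $\sigma$ are both weakly decreasing.
\end{re}

\begin{ex}
Let $m=n=3$ and $\rho=(2,1,3)$. The only condition that does not hold
automatically is $d^+_M(2,2)\le1$, that is, $M_{23}M_{32}=0$. It is not a
restriction to any shape. Every $\mu=(a,b,c)$ is admissible, and
\eqref{expansion} becomes
\[
\frac{1-x_2x_3y_2y_3}{\prod_{i,j=1}^3(1-x_iy_j)}
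=\sum_{a,b,c\ge0}\widehat\kappa_{(a,b,c)}(x)\,
\kappa_{(\min(b,c),\ \min(a,\max(b,c)),\ \max(a,b,c))}(y).
\]
\end{ex}

\section{Expansions in products of Demazure characters}\label{sec:coeff}

\subsection{The conjecture of Khoroshkin and Makedonskyi}

For a Ferrers shape $Y$, there are unique integers $c_Y(\alpha,\beta)$ with
\[
\Omega_Y=\sum_{\alpha,\beta}c_Y(\alpha,\beta)\,
\kappa_\alpha(x)\kappa_\beta(y).
\]
In \cite[Theorem~A]{KhM} this expansion is written, with the columns and the
variables $y$ in reverse order, as a sum over pairs $A\preceq B$ in the Bruhat
posets of \emph{DL-dense arrays} of $Y$. Distinct pairs give distinct products
of Demazure characters, and the coefficient is the value of the M\"obius
function at $(A,B)$. Thus every non-zero $c_Y(\alpha,\beta)$ is a value of
that M\"obius function. The conjecture stated after that theorem is that all
its values lie in $\{0,\pm1\}$. It is proved there for regular weights.

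We shall work with shapes very close to a staircase. For a set
$J\subseteq[N-1]$ with no two consecutive elements, put
\[
Y_J=\{(i,j)\in[N]^2:i+j\le N+1\}\cup\{(t+1,N+1-t):t\in J\},
\]
and let $W_J$ be the subgroup of $\Sym_N$ generated by the $s_t$ with $t\in J$.
The shape $Y_J$ corresponds to $\rho_{N+1-t}=t+1$ for $t\in J$, and
$\rho_{N+1-t}=t$ otherwise. The procedure for $\varphi=\varphi_\rho$ outputs
$\mu_1,\mu_2,\dots$ in turn, except that each pair $\mu_t,\mu_{t+1}$ with
$t\in J$ is output in decreasing order. So every $\mu$ is admissible, and
\begin{equation}\label{fibres}
\varphi(\mu)=\varphi(\tilde\mu)\iff\tilde\mu\in W_J\mu.
\end{equation}

Recall the isobaric divided differences
$\pi_kf=(x_kf-x_{k+1}s_kf)/(x_k-x_{k+1})$ and $\widehat\pi_k=\pi_k-1$, and
their products $\pi_w$ and $\widehat\pi_w$ along reduced words. Let
$\lambda\in\N^N$ be a partition with stabiliser $W_\lambda$. Then
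$\pi_wx^\lambda=\kappa_{w\lambda}$ for all $w$. Also, $\widehat\pi_wx^\lambda$
is $\widehat\kappa_{w\lambda}$ if $w$ is the shortest element of $wW_\lambda$,
and is zero otherwise. Finally $\pi_w=\sum_{v\le w}\widehat\pi_v$; see
\cite{LS} and \cite[Section~5]{AE}. M\"obius inversion in the Bruhat order of
$\Sym_N$ \cite{BB} gives
\begin{equation}\label{inversion}
\widehat\pi_w=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}\pi_v.
\end{equation}

\begin{lem}\label{doublecoset}
Let $a,b\in\Sym_N$, where $a$ is the longest element of $aW_\lambda$. Then
\[
c_{Y_J}\bigl(a\lambda,\varphi(b\lambda)\bigr)
=\sum_{\substack{w\in W_JbW_\lambda\\ w\ge a}}(-1)^{\ell(w)-\ell(a)}.
\]
\end{lem}

\begin{proof}
Put $D=W_JbW_\lambda$. By \eqref{expansion} and \eqref{fibres}, the
coefficient of $\kappa_{\varphi(b\lambda)}(y)$ in $\Omega_{Y_J}$ is
\[
\sum_{\mu\in W_Jb\lambda}\widehat\kappa_\mu(x)
=\sum_{w\in D}\widehat\pi_wx^\lambda.
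\]
By \eqref{inversion}, the coefficient of $\kappa_{a\lambda}(x)$ in this
polynomial is
\[
\sum_{v\in aW_\lambda}\ \sum_{w\in D,\ w\ge v}(-1)^{\ell(w)-\ell(v)}.
\]
If $v\ne a$, there is a simple transposition $s\in W_\lambda$ with $vs>v$. By
the lifting property \cite[Proposition~2.2.7]{BB}, $w\ge v$ if and only if
$ws\ge v$. So $w\mapsto ws$ cancels the inner sum, and only $v=a$ remains.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{coeff}
For every integer $z$, there are $N$, $J$ and $\alpha,\beta\in\N^N$ with
$c_{Y_J}(\alpha,\beta)=z$. In particular, the M\"obius functions of the posets
of DL-dense arrays are unbounded, and the conjecture of \cite{KhM} is false.
\end{thm}

\begin{proof}
In this proof, intervals are intervals of real numbers. To a rectangle
$R=[p,p')\times[q,q')$ attach its \emph{ascending pair} of corners
$\{(p,q),(p',q')\}$ and its \emph{descending pair} $\{(p,q'),(p',q)\}$. Fix
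$k\ge1$, put $L=10k+10$, and consider the following $3k+1$ rectangles, where
$1\le u\le k$:
\begin{align*}
H_u&=[10u-1,10u+1)\times[-u,L+u),& Z_u&=[10u-2,10u+2)^2,\\
V_u&=[-u,L+u)\times[10u-1,10u+1),& Z_0&=[-L,2L)^2.
\end{align*}
For a subset $E$ of this family, take the ascending pair of each rectangle in
$E$ and the descending pair of each other rectangle. This gives $N=6k+2$
points with distinct first coordinates and distinct second coordinates. The
set $X$ of first coordinates does not depend on $E$, and it is also the set of
second coordinates. Define $w_E\in\Sym_N$ by $w_E(c)=i$ if the point with the
$c$-th smallest second coordinate has the $i$-th smallest first coordinate.
Adding a rectangle to $E$ multiplies $w_E$ by a transposition.

Consider the function on the plane which counts the chosen points lying
componentwise weakly below a given point. Changing the pair of $R$ from
descending to ascending adds the indicator function $\mathbf 1_R$ to it. By
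the rank criterion for the Bruhat order \cite[Theorem~2.1.5]{BB},
\begin{equation}\label{cover}
w_E\ge w_{E'}\iff\sum_{R\in E}\mathbf 1_R\le\sum_{R\in E'}\mathbf 1_R.
\end{equation}

The numbers $10u-1$ and $10u+1$ are consecutive in $X$. Let $t_u$ and $t_u+1$
be their positions in $X$, and put $J=\{t_1,\dots,t_k\}$. Choose a partition
$\lambda\in\N^N$ with $\lambda_t=\lambda_{t+1}$ exactly for $t\in J$, so that
$W_\lambda=W_J$. Set
\[
a=w_{\{Z_0,Z_1,\dots,Z_k\}},\qquad b=w_\emptyset.
\]
Left multiplication by $s_{t_u}$ switches the pair chosen for $H_u$, and right
multiplication by $s_{t_u}$ switches the pair chosen for $V_u$. Hence
$W_JbW_\lambda$ consists of the $4^k$ distinct permutations $w_E$ with
$E\subseteq\{H_1,\dots,H_k,V_1,\dots,V_k\}$. In $a$, every $V_u$ has its
descending pair, so $a$ is the longest element of $aW_\lambda$.

The $H_u$ are pairwise disjoint, so are the $V_u$, and all of them lie in
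$Z_0$. Each intersection $H_u\cap V_v$ is a non-empty square. It lies in $Z_u$
if $u=v$, and is disjoint from $Z_1,\dots,Z_k$ if $u\ne v$. By \eqref{cover},
an element $w_E$ of the double coset satisfies $w_E\ge a$ exactly when $E$
contains no two rectangles $H_u,V_v$ with $u\ne v$. Such an $E$ is a subset of
$\{H_1,\dots,H_k\}$, or a subset of $\{V_1,\dots,V_k\}$, or one of the $k$
pairs $\{H_u,V_u\}$. The signs $(-1)^{|E|}$ sum to zero over each of the first
two families, and these families share only the empty set.
Lemma~\ref{doublecoset} gives
\[
c_{Y_J}\bigl(a\lambda,\varphi(b\lambda)\bigr)
=\sum_E(-1)^{|E|+k+1}=(-1)^{k+1}(k-1).
\]

To obtain the opposite sign, add the rectangle $[3L,4L)^2$ both to the family
and to the set defining $a$. It is disjoint from all the others. So the same
sets $E$ contribute, and every sign is reversed. As $k\ge1$ is arbitrary,
every integer occurs.
\end{proof}

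\begin{ex}
For $k=3$ we get $N=20$ and $J=\{6,10,14\}$. The shape $Y_J$ is the staircase
of size $20$ together with the cells $(7,15)$, $(11,11)$ and $(15,7)$. In
one-line notation,
\begin{align*}
a&=(1,15,11,7,5,17,4,8,9,18,3,12,13,19,2,16,6,10,14,20),\\
b&=(20,15,11,7,8,17,4,5,12,18,3,9,16,19,2,13,6,10,14,1).
\end{align*}
Of the $64$ elements of $W_JbW_J$, exactly $18$ lie above $a$. There are
$1,6,9,2$ of them with $|E|=0,1,2,3$, respectively. The coefficient is
$1-6+9-2=2$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AE} O. Azenhas, A. Emami, An analogue of the
Robinson--Schensted--Knuth correspondence and non-symmetric Cauchy kernels for
truncated staircases, European J. Combin. 46 (2015), 16--44; arXiv:1310.0341.

\bibitem{AGL} O. Azenhas, T. Gobet, C. Lecouvey, Non symmetric Cauchy kernel,
crystals and last passage percolation, Tunis. J. Math. 6 (2024), 249--297.

\bibitem{AGHT} O. Azenhas, N. Gonz\'alez, D. Huang, J. Torres, Keys and
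evacuation via virtualization, arXiv:2409.12666.

\bibitem{BB} A. Bj\"orner, F. Brenti, Combinatorics of Coxeter Groups,
Springer, 2005.

\bibitem{BP} M. Brion, P. Polo, Large Schubert varieties, Represent. Theory 4
(2000), 97--126.

\bibitem{CK} S.-I. Choi, J.-H. Kwon, Lakshmibai--Seshadri paths and
non-symmetric Cauchy identity, Algebr. Represent. Theory 21 (2018),
1381--1394.

\bibitem{DK} V. I. Danilov, G. A. Koshevoi, Arrays and the combinatorics of
Young tableaux, Russian Math. Surveys 60 (2005), 269--334.

\bibitem{FKM} E. Feigin, A. Khoroshkin, I. Makedonskyi, Cauchy identities for
staircase matrices, arXiv:2411.03117.

\bibitem{FL} A. M. Fu, A. Lascoux, Non-symmetric Cauchy kernels for the
classical groups, J. Combin. Theory Ser. A 116 (2009), 903--917.

\bibitem{Ful} W. Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem{Gre} C. Greene, An extension of Schensted's theorem, Adv. Math. 14
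(1974), 254--265.

\bibitem{Kas} M. Kashiwara, The crystal base and Littelmann's refined Demazure
character formula, Duke Math. J. 71 (1993), 839--858.

\bibitem{KhM} A. Khoroshkin, I. Makedonskyi, Bubble sort and Howe duality for
staircase matrices, arXiv:2502.21184.

\bibitem{KM} A. Knutson, E. Miller, Gr\"obner geometry of Schubert
polynomials, Ann. of Math. 161 (2005), 1245--1318.

\bibitem{LP} L. Lapointe, L. Pena, A new characterization of right keys, and
the $m$-symmetric Schur functions at $t=0$, arXiv:2608.13276.

\bibitem{Las} A. Lascoux, Double crystal graphs, in: Studies in Memory of
Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 95--114.

\bibitem{LS} A. Lascoux, M.-P. Sch\"utzenberger, Keys and standard bases, in:
Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990,
125--144.

\bibitem{vL} M. A. A. van Leeuwen, Double crystals of binary and integral
matrices, Electron. J. Combin. 13 (2006), R86.

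\bibitem{Mas1} S. Mason, A decomposition of Schur functions and an analogue of
the Robinson--Schensted--Knuth algorithm, S\'em. Lothar. Combin. 57 (2008),
B57e.

\bibitem{Mas2} S. Mason, An explicit construction of type A Demazure atoms,
J. Algebraic Combin. 29 (2009), 295--313.

\bibitem{Pena} L. Pena, Cauchy identities for skew Ferrers shapes via RSK and
keys, arXiv:2609.15852.

\bibitem{Pfl} N. Pflueger, An extended Demazure product on integer
permutations via min-plus matrix multiplication, arXiv:2206.14227.

\bibitem{PSY} A. Price, A. Stelzer, A. Yong, Representations from matrix
varieties, and filtered RSK, arXiv:2403.09938.

\bibitem{RS} V. Reiner, M. Shimozono, Key polynomials and a flagged
Littlewood--Richardson rule, J. Combin. Theory Ser. A 70 (1995), 107--143.

\end{thebibliography}
\end{document}
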